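\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}
\setlist[enumerate]{label=(\roman*)}

\title[Blow-up of cold self-gravitating sheets]{Finite-time blow-up of cold sheets for the one-dimensional gravitational Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional gravitational Vlasov--Poisson system with cold initial data, that is, with measures carried by the graph of a velocity field. The spatial density of such a solution is infinite at shell crossings, but the sheet that carries the mass in phase space is usually treated as regular at all times.

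We show that the sheet can become singular in finite time. For some small $\alpha>0$, we construct data with an arbitrarily small $C^\alpha$ density and a $C^{1,\alpha}$ velocity whose flow is bi-Lipschitz on the set of particles up to a time $T$, at which infinitely many shell crossings accumulate. At time $T$, the balls of radius $R$ around one point of phase space have mass at least $cR^{1-\alpha}$. The blow-up is discretely self-similar.

We also prove a weak-strong uniqueness theorem which requires no bound on the spatial density. It implies that every weak solution with these data develops the same singularity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The gravitational Vlasov--Poisson system}
A collisionless self-gravitating medium with planar symmetry is described by a family of finite measures $f_t$ on the phase plane, which solves
\begin{equation}\label{eq:VP}
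\partial_t f+v\,\partial_x f+\partial_v(Ff)=0,\qquad F(t,x)=-\int_{\R^2}\sgn(x-y)\,f_t(\dd y\,\dd v),
\end{equation}
with $\sgn(0)=0$. The opposite sign of $F$ corresponds to a plasma. Since the force is bounded, weak solutions exist globally for measure data, see Zheng and Majda~\cite{ZM} and Hauray~\cite{Hau}. Solutions with bounded spatial density are unique and stable~\cite{Loe,Hau}. In dimensions two and three, Miot~\cite{Mio} and Holding and Miot~\cite{HM} allowed logarithmic singularities of the density. In dimension one, Iacobelli~\cite{Iac} recently showed that uniqueness can fail in the presence of a source term.

\subsection{Cold data}\label{ss:cold}
Dark matter is modelled by \emph{cold}, or monokinetic, data
\begin{equation}\label{eq:cold}
f_0(\dd x\,\dd v)=\rho_0(x)\,\dd x\,\delta_{u_0(x)}(\dd v).
\end{equation}
The mass is then carried by a curve in phase space, called the \emph{sheet}. The solution is explicit until the sheet ceases to be a graph~\cite{Zel}. At this \emph{shell crossing} the spatial density has a power singularity, so the uniqueness results above no longer apply. The sheet itself survives and winds into a spiral. In cosmology it is regarded as regular at all times, and its motion is followed from one crossing to the next by formal expansions~\cite{Col,RFH,Ram}. Simulations show a central cusp building up over many crossings~\cite{Bin,SDJT}.

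For a plasma, Majda, Majda and Zheng~\cite{MMZ} showed that a smooth sheet can concentrate in phase space in finite time. One stream is enough for this. If $y$ is the derivative of the position of a particle with respect to its initial position, then $\ddot y=2\rho_0$, and the solution $y=(1-t)^2$ vanishes together with $\dot y$. For gravity the equation is $\ddot y=-2\rho_0\,\sgn(y)$. It conserves $\dot y^2/2+2\rho_0|y|$, so an isolated stream cannot concentrate. To our knowledge, it has remained open whether the interaction of several streams can destroy the regularity of a self-gravitating sheet in finite time.

\subsection{Main results and outline of the article}
We answer this question for H\"older data. We call a solution \emph{regular} if balls of radius $R$ in phase space have mass $O(R)$. A chord-arc sheet with bounded mass per unit length has this property, whatever its caustics.

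Theorem~\ref{theo:uniq} states that a regular solution is unique among all weak solutions.

Theorem~\ref{theo:main} provides data~\eqref{eq:cold}, with $\rho_0\in C^\alpha$ and $u_0\in C^{1,\alpha}$, whose solution is regular before a finite time $T$ and concentrates at time $T$.

The mechanism is easiest to describe backward in time. Let a stream leave a point with velocities $b>0$ distributed according to $\psi(b)\dd b$, and let it sweep through a much smaller and slower cloud. A particle of the cloud at distance $x$ from the source is overtaken at the times $x/b$. Up to a constant, its velocity therefore changes by $-Lx$, where
\[
L=2\int\psi(b)\,\frac{\dd b}{b}.
\]
The stream acts as a converging lens. If $\psi$ is spread over many dyadic scales, then $L$ is large although $\psi$ is small. An expanding cloud is turned around, passes through a focus, and comes out with velocities multiplied by about $L$. The cloud and the lens then form an expanding graph, which can serve as the cloud for a larger lens, acting twice as late. Our solution is a fixed point of this operation. The main difficulty is the passage through the focus, where neighbouring particles cross with arbitrarily small relative speeds.

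Section~\ref{s:main} contains the definitions and the statements. Part~\ref{part:1} is devoted to estimates on crossing trajectories: Theorem~\ref{theo:uniq} is proved in Section~\ref{s:uniq}, and the passage through a focus is studied in Section~\ref{s:focus}. Part~\ref{part:2} contains the construction of the singular solution. Two elementary lemmas are proved in Appendix~\ref{app:proofs}.

\subsection{Notations and conventions}
We write $a\vee b=\max\{a,b\}$, $s_+=s\vee0$ and $\log_+s=(\log s)_+$. A dot denotes a time derivative. The closed ball of $\R^2$ for the maximum norm is denoted by $B(z,R)$. The \emph{slopes} of a function are its difference quotients. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute; in particular, they do not depend on $\alpha$. The constants in $O_L(\cdot)$ depend on $L$ only. An index of notations is given in Appendix~\ref{app:not}.

\section{Main definitions and results}\label{s:main}

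\subsection{Weak and Lagrangian solutions}
A \emph{weak solution} on $[0,T]$ is a weakly continuous family of finite nonnegative measures with constant mass, which solves~\eqref{eq:VP} in the sense of distributions.

\begin{defi}[Lagrangian solution]
Let $(I,m)$ be a finite measure space of \emph{labels}. A Lagrangian solution is a measurable family of $C^{1,1}$ paths $X(\cdot,a)$ such that, for every $a\in I$ and almost every $t$,
\begin{equation}\label{eq:lag}
\ddot X(t,a)=-\int_I\sgn\big(X(t,a)-X(t,b)\big)\,m(\dd b).
\end{equation}
\end{defi}

The images $f_t$ of $m$ by $(X(t,\cdot),\dot X(t,\cdot))$ form a weak solution. The converse follows from the superposition principle~\cite[Theorem~3.2]{Amb}, see also~\cite{Hau}: a weakly continuous nonnegative solution of a continuity equation, whose Borel vector field has at most linear growth, is the family of time marginals of a measure on the integral curves of that field.

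Equation~\eqref{eq:lag} is invariant under time reversal, Galilean transformations, and the scalings
\begin{equation}\label{eq:scal}
(X,m)\mapsto(\kappa X,|\kappa|m),\quad\kappa\neq0,\qquad\qquad(X(t),m)\mapsto(X(2t)/2,\,2m).
\end{equation}

\subsection{Regular solutions}

\begin{defi}[Regular solution]
For a finite measure $\mu$ on $\R^2$, let
\[
K(\mu):=\sup_{z\in\R^2,\,R>0}\frac{\mu(B(z,R))}{R}.
\]
A solution is \emph{regular} on $[0,T]$ if $\sup_{t\in[0,T]}K(f_t)<\infty$.
\end{defi}

If the labels are real numbers, $m$ has a bounded density, and the maps $a\mapsto(X(t,a),\dot X(t,a))$ are uniformly bi-Lipschitz, then the solution is regular. Its spatial marginal may nevertheless contain Dirac masses.

\begin{theo}[Weak-strong uniqueness]\label{theo:uniq}
Let $X$ and $\tilde X$ be Lagrangian solutions on $[0,T]$ with the same labels and the same initial positions and velocities. If $X$ is regular, then $X=\tilde X$. Consequently, a regular weak solution is the only weak solution with its initial datum.
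\end{theo}

\subsection{Formation of a singularity}
We can now state the main result. The value of $T$ can be changed by scaling.

\begin{theo}[Blow-up of a cold sheet]\label{theo:main}
Let $T=2$ and $\epsilon>0$. There exist $\alpha\in(0,1/8]$, a nonnegative compactly supported function $\rho_0$ and a function $u_0$ with
\[
\|\rho_0\|_{C^\alpha(\R)}+\|u_0'+1\|_{C^\alpha(\R)}\leq\epsilon,
\]
and a Lagrangian solution on $[0,T]$ with initial datum~\eqref{eq:cold}, which has the following properties.
\begin{enumerate}
\item For every $T'<T$, the map from the initial position of a particle to its position and velocity at time $t$ is bi-Lipschitz on $\{\rho_0>0\}$, uniformly in $t\leq T'$. In particular, the solution is regular on $[0,T']$.
\item Every weak solution on $[0,T]$ with initial datum~\eqref{eq:cold} coincides with it.
\item There exist $c>0$ and $z_*\in\R^2$ such that, for all $t\in[0,T)$ and $R\in(0,1]$,
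\[
K(f_t)\geq\frac{c}{T-t},\qquad f_T(B(z_*,R))\geq cR^{1-\alpha}.
\]
\item Let $r=2^{-1/\alpha}$. There are nested sets of particles $I_k$, $k\geq0$, carrying a fraction $(2r)^k$ of the mass, such that any two particles of $I_k$ cross at least $k$ times before $T$. On $[T-2^{-k}T,T]$, the relative motion of the particles of $I_k$ is a copy of that of the whole solution, with times, positions and velocities multiplied by $2^{-k}$, $(-r/2)^k$ and $(-r)^k$.
\end{enumerate}
\end{theo}

By (ii) and (iii), no weak solution with these data is regular on $[0,T]$. The measure $f_T$ is not carried by finitely many Lipschitz graphs with bounded mass per unit length, in any choice of axes. Thus the singularity is not a caustic.

\begin{rk}
The exponent $\alpha$ is small, and $\rho_0$ vanishes on a sequence of intervals which accumulate at the singular particle. We do not decide whether blow-up occurs for $C^\infty$ data or for densities bounded from below, nor whether the solution is unique after $T$.
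\end{rk}

\subsubsection{Comparison with~\cite{Elg,CMZ}}
Two features of the construction come from work on the incompressible Euler equations. Elgindi~\cite{Elg} used a small H\"older exponent to let many scales contribute to one dominant nonlocal term. C\'ordoba, Mart\'inez-Zoroa and Zheng~\cite{CMZ} built a singularity from infinitely many pieces separated by empty regions. For the Euler equations, smooth data have since been reached~\cite{ABC}. In our setting the outer pieces exert no strain on the inner ones, except while they pass through them, and the solution must be controlled across infinitely many singularities of the density.

\subsubsection{Comparison with~\cite{JR,BC}}
We bound the shift of a crossing time by a displacement divided by a relative speed, uniformly in the number of particles. Jourdain and Reygner~\cite[Section~7.2]{JR} use this estimate for particles of different types, whose relative speeds are bounded from below. Here there is no such bound, and a logarithm is lost at each focus. We absorb this loss in a varying H\"older exponent, as in the estimates of Bahouri and Chemin~\cite{BC}.

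\part{Estimates on crossing trajectories}\label{part:1}

\section{Weak-strong uniqueness}\label{s:uniq}

Throughout this section, $X$ is a regular Lagrangian solution on $[0,T]$, with total mass $M$ and with $K(f_t)\leq K$.

\subsection{Time spent near a trajectory}

\begin{lem}[Occupation estimate]\label{lem:occ}
There exists $C_1\geq2$, depending only on $K$ and $M$, with the following property. Let $\eta\in(0,1/2)$ and $h=1/(C_1|\log\eta|)$. For every interval $J\subset[0,T]$ of length at most $h$, every label $a$ and every $s\geq\eta$,
\[
G(s):=\int_Jm\{b:|X(t,b)-X(t,a)|\leq s\}\,\dd t\leq\frac{s}{16h}.
\]
\end{lem}

\begin{proof}
Since $h\leq1$, the bound is trivial for $s\geq16M$. It is therefore enough to prove it at $s\geq\eta$, assuming that it holds on $[2s,\infty)$.

Let $\xi_b=X(\cdot,b)-X(\cdot,a)$. Call $b$ \emph{fast} if, at some time $t_0\in J$, we have $|\xi_b|\leq s$ and $u:=|\dot\xi_b|\geq s/h$. At each time, the labels which are not fast and satisfy $|\xi_b|\leq s$ lie in a ball of radius $s/h$ in phase space. They contribute at most $Ks$ to $G(s)$.

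Let $b$ be fast. On any subinterval of $J$ which contains $t_0$ and on which $|\dot\xi_b|\leq2u$, we have $|\xi_b|\leq3uh$, hence $|\ddot\xi_b|\leq2m\{b':|\xi_{b'}|\leq3uh\}$. The variation of $\dot\xi_b$ on this subinterval is then at most $2G(3uh)\leq3u/8$. By continuity, $u/2\leq|\dot\xi_b|\leq2u$ on all of $J$, so that $\xi_b$ spends a time at most $4s/u$ in $[-s,s]$. Let $D_b$ be the value of $|\xi_b|\vee|\dot\xi_b|$ at the left end of $J$. Then $\eta/2\leq u/2\leq D_b\leq3u$. A dyadic decomposition shows that the fast labels contribute at most
\[
12s\int_{\{D_b\geq\eta/2\}}\frac{m(\dd b)}{D_b}\lesssim s\,(M+K|\log\eta|).
\]
Hence $G(s)\leq C(K,M)\,s|\log\eta|$, and it suffices to take $C_1\geq16C(K,M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:uniq}}
Let $\eta$ and $h$ be as in Lemma~\ref{lem:occ}, let $e=X-\tilde X$, and set
\[
E(t):=\eta+\sup_a|e(t,a)|+h\sup_a|\dot e(t,a)|.
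\]
This is finite because accelerations are bounded. Let $J$ be an interval of length at most $h$ with left end $t_0$, and let $D=\eta+\sup_{J\times I}|e|$. On $J$,
\[
|\ddot e(t,a)|\leq2m\{b:|X(t,b)-X(t,a)|\leq2D\}.
\]
By Lemma~\ref{lem:occ}, $\dot e(\cdot,a)$ varies by at most $D/(4h)$ on $J$. Thus $D\leq E(t_0)+D/4$, and $E\leq5D/4+E(t_0)\leq3E(t_0)$ on $J$. Since $E(0)=\eta$, we get
\[
E(t)\leq3^{1+t/h}\eta=3\eta^{1-C_1t\log3}.
\]
Letting $\eta\to0$ gives $e=0$ for $t<1/(C_1\log3)$, and finitely many repetitions cover $[0,T]$.

Given two weak solutions with the same initial datum, represent each of them by a measure on paths, and couple these measures so that they are conditionally independent given the initial point. This yields two Lagrangian solutions with the same labels and initial values, and the last assertion follows.\qed

\section{Passage of a sheet through a focus}\label{s:focus}

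\subsection{A modulus of continuity}
Let $\alpha\in(0,1/8]$. For $a\in[0,1]$ and $d>0$, we set $\beta(a)=(1+a^\alpha)/4$ and
\[
\Omega_a(d):=\begin{cases}a^\alpha(d/a)^{\beta(a)}&\text{if }d<a,\\ d^\alpha&\text{if }d\geq a.\end{cases}
\]
For distinct $a,b\in[0,1]$, with $d=|a-b|$ and $\bar a=a\vee b$, we set
\[
\omega(a,b):=\Omega_{\bar a}(d)=\bar a^\alpha\Big(\frac d{\bar a}\Big)^{\frac14+\frac14\bar a^\alpha},\qquad
\omega^\sharp(a,b):=\bar a^\alpha\Big(\frac d{\bar a}\Big)^{\frac14+\frac3{16}\bar a^\alpha}.
\]
Both vanish on the diagonal. For a function $g$ on $[0,1]$, let
\[
\|g\|:=\sup|g|+\sup_{a\neq b}\frac{|g(a)-g(b)|}{\omega(a,b)},
\]
and define $\|g\|_\sharp$ in the same way with $\omega^\sharp$. The passage through a focus degrades $\omega$ into $\omega^\sharp$. We shall see in Section~\ref{s:ren} that shrinking the sheet towards the origin restores $\omega$.

\begin{lem}[Properties of the modulus]\label{lem:mod}
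With the notations above:
\begin{enumerate}
\item $d^{1/2}\leq\bar a^\alpha(d/\bar a)^{1/2}\leq\omega(a,b)\leq\omega^\sharp(a,b)\leq d^\alpha$;
\item $\Omega_a(d)$ is nondecreasing in $d$, and $\Omega_a(d)/\sqrt d$ is nonincreasing;
\item if $|a-a'|\leq d$, then $\Omega_{a'}(d)\asymp\Omega_a(d)$; in particular, $\omega(a,b)\asymp\Omega_a(|a-b|)$.
\end{enumerate}
\end{lem}

The proof is postponed to Appendix~\ref{app:proofs}. We use this lemma without further mention.

\subsection{Statement of the estimate}

\begin{prop}[Passage through a focus]\label{prop:focus}
There is an absolute constant $\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$, and let $P,U\in C^1([0,1])$ and $\sigma\in C([0,1])$ satisfy
\begin{gather*}
P'<0,\qquad\|P'\|\leq\delta,\qquad\|U'-1\|\leq\tfrac34,\\
\sigma\geq0,\qquad\sigma(0)=0,\qquad\|\sigma\|\leq\delta,\qquad\int_0^1\sigma(a)\frac{\dd a}a\leq4.
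\end{gather*}
Then there is a Lagrangian solution $Z$ on $[0,2]$, with labels $([0,1],\sigma(a)\dd a)$, initial positions $P$ and initial velocities $U$, such that:
\begin{enumerate}
\item for all $t$, the slopes of $\dot Z(t,\cdot)$ belong to $[1/8,2]$;
\item $Z(2,\cdot)$ and $\dot Z(2,\cdot)$ are of class $C^1$, and
\[
\|\partial_aZ(2,\cdot)-2U'\|_\sharp+\|\partial_a\dot Z(2,\cdot)-U'\|_\sharp\lesssim\delta.
\]
\end{enumerate}
\end{prop}

The rest of the section is devoted to the proof. We solve a system of $N+1$ particles by a degree argument on its crossing times, with estimates which are uniform in $N$.

\subsection{The particle system}
Let $a_i=i/N$ and $m_i=\lambda\sigma(a_i)/N$ for $0\leq i\leq N$, where $\lambda\in[0,1]$ is a homotopy parameter. Since $\sigma(a)\leq\delta a^\alpha$, we have $m_i\leq\delta a_i^\alpha/N$. By dominated convergence, we may take $N$ so large that $\sum_{i\geq1}m_i/a_i\leq5$. We let $\ell_a(h):=1+\delta a^\alpha\log_+(a/h)$.

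\begin{lem}[Sums]\label{lem:sums}
Let $a\in\{a_0,\dots,a_N\}$, $d_j=|a_j-a|$ and $h\geq1/N$. Then
\begin{gather}
\sum_{0<d_j\leq h}m_j\frac{\Omega_a(d_j)}{d_j}+\sum_{d_j\geq h}m_j\frac{h\,\Omega_a(d_j)}{d_j^2}\lesssim\Omega_a(h),\label{eq:S1}\\
\sum_{d_j\geq h}\frac{m_j}{d_j}\lesssim\ell_a(h),\qquad\text{and}\qquad\Omega_a(h)\ell_a(h)\lesssim1\ \text{ if }h\leq1.\label{eq:S2}
\end{gather}
\end{lem}

This lemma is also proved in Appendix~\ref{app:proofs}. To a symmetric array $\tau=(\tau_{ij})_{i\neq j}$ we associate, for $t\in[-2,2]$,
\begin{equation}\label{eq:Zi}
Z_i(t):=P(a_i)+tU(a_i)+\sum_{j\neq i}m_j\,\sgn(i-j)\Big(\frac{t^2}2-(t-\tau_{ij})_+^2\Big).
\end{equation}
For $i<N$, we write
\[
y_i:=N(Z_{i+1}-Z_i),\qquad\tau_i:=\tau_{i,i+1},\qquad\sigma_i:=N(m_i+m_{i+1})/2,
\]
and we denote by $P'_i$ and $U'_i$ the averages of $P'$ and $U'$ on $[a_i,a_{i+1}]$. Then $U'_i\in[1/4,7/4]$ and
\begin{equation}\label{eq:data}
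|P'_i-P'_k|+|\sigma_i-\sigma_k|+\delta|U'_i-U'_k|\lesssim\delta\,\omega(a_i,a_k).
\end{equation}

Let $A\geq1$ be a constant to be fixed. Let $\cO$ be the set of pairs $(\lambda,\tau)$ such that
\begin{equation}\label{eq:O}
|\tau_{ij}|<9\delta,\qquad\tfrac18<\dot y_i<2\ \text{ on }[-2,2],\qquad|\tau_i-\tau_k|<A\delta\,\omega(a_i,a_k),
\end{equation}
for all $i\neq j$ and $i\neq k$. It is bounded and relatively open in $[0,1]\times\R^{N(N+1)/2}$.

Before the time $\min\tau_{ij}$, we have
\begin{equation}\label{eq:free}
y_i(t)=P'_i+tU'_i+\sigma_it^2.
\end{equation}
For small $\delta$, this expression is negative on $[-2,0]$. On $\overline\cO$, it follows that $y_i(-9\delta)$ is negative and of size $O(\delta)$, so that $y_i(1)>0$. Hence, for $i>j$, the increasing function $Z_i-Z_j$ has a unique zero $\Gamma_{ij}(\lambda,\tau)$, and $\Gamma$ is continuous on $\overline\cO$. If $\Gamma(\lambda,\tau)=\tau$, then
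\begin{equation}\label{eq:Nbody}
\ddot Z_i=-\sum_jm_j\,\sgn(Z_i-Z_j)\qquad\text{almost everywhere.}
\end{equation}

\subsection{A priori estimates}

\begin{lem}[Uniform estimates]\label{lem:apriori}
Let $A$ be a large enough absolute constant, and let $\delta$ be small enough in terms of $A$. If $(\lambda,\tau)\in\overline\cO$ and $\Gamma(\lambda,\tau)=\tau$, then $(\lambda,\tau)\in\cO$ and $0<\tau_{ij}\leq8\delta$. Moreover, for $t\in[0,2]$,
\begin{equation}\label{eq:apriori}
|y_i(t)-tU'_i|\lesssim\delta,\qquad|y_i(t)-y_k(t)-t(U'_i-U'_k)|\lesssim\delta\,\omega^\sharp(a_i,a_k).
\end{equation}
\end{lem}

\begin{proof}
The inequalities~\eqref{eq:O} hold in the wide sense. We assume that $A^2\delta\leq1$. Until $A$ is fixed in Step~5, the implicit constants do not depend on $A$.

\medskip\noindent\emph{Step 1: crossing times.}
Since~\eqref{eq:free} is negative on $[-2,0]$, all the $\tau_{ij}$ are positive. Then $y_i(0)=P'_i\geq-\delta$ and $\dot y_i\geq1/8$, so $\tau_i\leq8\delta$. For $j<i$, the function $N(Z_i-Z_j)$ is the sum of the increasing functions $y_j,\dots,y_{i-1}$. Thus $\tau_{ij}$ lies between the smallest and the largest of $\tau_j,\dots,\tau_{i-1}$. This gives $\tau_{ij}\leq8\delta$ and, for $j\notin\{i,i+1\}$,
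\begin{equation}\label{eq:eps}
\varepsilon_{ij}:=|\tau_{ij}-\tau_i|+|\tau_{i+1,j}-\tau_i|\lesssim A\delta\,\Omega_{a_i}(|a_i-a_j|).
\end{equation}
In the same way, among three particles, the two extreme ones cross at a time which lies between the two other crossing times. Therefore
\begin{equation}\label{eq:side}
(\tau_{ij}-\tau_i)(\tau_{i+1,j}-\tau_i)\geq0.
\end{equation}

\medskip\noindent\emph{Step 2: an equation for $y_i$.}
For $j\notin\{i,i+1\}$, let
\begin{gather*}
G_{ij}:=N\,\sgn(i-j)(\tau_{ij}-\tau_{i+1,j}),\\
\varphi_{ij}(t):=\int_0^1\big(t-(1-s)\tau_{ij}-s\tau_{i+1,j}\big)_+\dd s.
\end{gather*}
From~\eqref{eq:Zi} we obtain
\begin{equation}\label{eq:y}
y_i(t)=P'_i+tU'_i+\sigma_i\big(t^2-2(t-\tau_i)_+^2\big)-2\sum_{j\notin\{i,i+1\}}m_jG_{ij}\varphi_{ij}(t).
\end{equation}
The function $Z_{i+1}-Z_j$ vanishes at $\tau_{i+1,j}$ and equals $y_i(\tau_{ij})/N$ at $\tau_{ij}$. By the mean value theorem,
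\begin{equation}\label{eq:G}
G_{ij}=\frac{y_i(\tau_{ij})}{u_{ij}},\qquad|G_{ij}|\lesssim A\delta\,\frac{\Omega_{a_i}(|a_i-a_j|)}{|a_i-a_j|},
\end{equation}
where $u_{ij}\asymp|a_i-a_j|$ is the value of $|\dot Z_{i+1}-\dot Z_j|$ at some time between $\tau_{ij}$ and $\tau_{i+1,j}$. Since $|\dot\varphi_{ij}|\leq1$, it follows from~\eqref{eq:y} and~\eqref{eq:S1} that $|\dot y_i-U'_i|\lesssim A\delta$. For small $\delta$, the first two conditions in~\eqref{eq:O} thus hold strictly, and $|y_i(t)-tU'_i|\lesssim A\delta$ on $[0,2]$.

\medskip\noindent\emph{Step 3: relative velocities near a crossing.}
Let $i\neq j$, $d=|a_i-a_j|$ and $\xi=Z_i-Z_j$. We claim that, for $t\in[0,2]$,
\begin{equation}\label{eq:rel}
|\dot\xi(t)-\dot\xi(\tau_{ij})|\lesssim|t-\tau_{ij}|\,d\,\ell_{a_i}(d).
\end{equation}
Between $\tau_{ij}$ and $t$, we have $|\xi|\leq2d|t-\tau_{ij}|$. By~\eqref{eq:Nbody}, a particle $l$ contributes at most $2m_l$ to $|\ddot\xi|$, and only while $|Z_l-Z_i|\leq|\xi|$. If $|a_l-a_i|\geq d$, this lasts a time $O(d|t-\tau_{ij}|/|a_l-a_i|)$. The other particles have total mass $O(d)$. The claim follows from~\eqref{eq:S2}.

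\medskip\noindent\emph{Step 4: comparison of $y_i$ and $y_k$.}
Fix $i\neq k$. Write $e=y_i-y_k$, $h=|a_i-a_k|$, $\Omega=\Omega_{a_i}$ and $d_j=|a_j-a_i|$. Call $j$ \emph{far} if $d_j\geq4h$.

Let $j$ be far. Summing the bound~\eqref{eq:G} on $G_{lj}$ over the indices $l$ from $i$ to $k$, we see that the four times $\tau_{ij}$, $\tau_{i+1,j}$, $\tau_{kj}$, $\tau_{k+1,j}$ lie in an interval of length $O(A\delta\,\Omega(d_j)h/d_j)$. The same bound follows for $|\varphi_{ij}-\varphi_{kj}|$. Next, we combine $|\dot Z_{i+1}-\dot Z_{k+1}|\leq2h$ with~\eqref{eq:rel} for the pair $(i+1,j)$ and with the second part of~\eqref{eq:S2}. This gives $|u_{ij}-u_{kj}|\lesssim h$. Hence, by~\eqref{eq:G},
\[
G_{ij}-G_{kj}=\frac{e(\tau_{ij})}{u_{ij}}+O\Big(A\delta\,\frac{h\,\Omega(d_j)}{d_j^2}\Big),\qquad
|G_{kj}||\varphi_{ij}-\varphi_{kj}|\lesssim A^2\delta^2\,\frac{h\,\Omega(d_j)}{d_j^2}.
\]
We now subtract the equations~\eqref{eq:y} for $i$ and $k$. The indices which are not far are estimated separately in each equation, by~\eqref{eq:G}, \eqref{eq:S1} and $0\leq\varphi_{ij}(t)\leq t$. They contribute $O(A\delta t\,\Omega(h))$. By~\eqref{eq:data} and~\eqref{eq:O}, the terms with $P'$ and $\sigma$ contribute $O(\delta\,\Omega(h))$. With $\kappa_j=2m_j/u_{ij}$, we obtain, for $t\in[0,2]$,
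\begin{equation}\label{eq:e}
e(t)=t(U'_i-U'_k)-\sum_{j\text{ far}}\kappa_j\varphi_{ij}(t)e(\tau_{ij})+O\big(\delta(1+At)\,\Omega(h)\big).
\end{equation}
For $t\leq8\delta$, the first and last terms on the right are $O(\delta\,\Omega(h))$. Besides, \eqref{eq:eps} and Lemma~\ref{lem:sums} give
\begin{equation}\label{eq:kappa}
\varphi_{ij}(t)\leq(t-\tau_i)_++\varepsilon_{ij},\qquad\sum_{j\text{ far}}\kappa_j\varepsilon_{ij}\lesssim A\delta,\qquad\sum_{j\text{ far}}\kappa_j\lesssim\ell_{a_i}(h).
\end{equation}

\medskip\noindent\emph{Step 5: before the focus.}
Let $E=\max_{[0,\tau_i]}|e|$. If $t\leq\tau_i$ and $\varphi_{ij}(t)>0$, then $\tau_{ij}\leq\tau_i$ by~\eqref{eq:side}. So~\eqref{eq:e} and~\eqref{eq:kappa} give $E\lesssim A\delta E+\delta\,\Omega(h)$. For small $\delta$, this implies $E\lesssim\delta\,\Omega(h)$. Since $y_i(\tau_i)=y_k(\tau_k)=0$,
\[
|\tau_i-\tau_k|\leq8|y_k(\tau_i)|\leq8E\leq C_*\delta\,\omega(a_i,a_k),
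\]
where $C_*$ does not depend on $A$. We fix $A>C_*$. The last condition in~\eqref{eq:O} then holds strictly, and $(\lambda,\tau)\in\cO$.

\medskip\noindent\emph{Step 6: after the focus.}
Let $H=\sum_{j\text{ far}}\kappa_j|e(\tau_{ij})|$. If $\tau_{ij}>\tau_i$, then $\varphi_{ij}(t)\leq(t-\tau_i)_+$ by~\eqref{eq:side}. Otherwise, $|e(\tau_{ij})|\leq E$. Hence~\eqref{eq:e} and~\eqref{eq:kappa} yield
\[
|e(t)|\leq(t-\tau_i)_+H+O(\delta\,\Omega(h))\qquad\text{for }t\in[0,8\delta].
\]
We take $t=\tau_{ij}$, multiply by $\kappa_j$ and sum over the far indices. This gives $H\lesssim\delta H+\delta\,\Omega(h)\ell_{a_i}(h)$, so that $H\lesssim\delta\,\Omega(h)\ell_{a_i}(h)$. Finally, with $\bar a=a_i\vee a_k$ and $\delta\leq1/16$,
\[
\ell_{a_i}(h)\leq1+\delta\bar a^\alpha\log(\bar a/h)\leq(\bar a/h)^{\bar a^\alpha/16}.
\]
Thus $\Omega(h)\ell_{a_i}(h)\lesssim\omega^\sharp(a_i,a_k)$, and~\eqref{eq:e} gives the second bound in~\eqref{eq:apriori}.
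\end{proof}

\subsection{Proof of Proposition~\ref{prop:focus}}
For $\lambda=0$, the map $\Gamma$ is constant. Its value $\tau^0$ satisfies $\tau^0_i=-P'_i/U'_i$ and $0<\tau^0_{ij}\leq4\delta$. By~\eqref{eq:data}, $(0,\tau^0)\in\cO$ if $A$ is large enough. So the Brouwer degree at $0$ of $\mathrm{id}-\Gamma(\lambda,\cdot)$ on the section $\{\tau:(\lambda,\tau)\in\cO\}$ equals $1$ for $\lambda=0$. By Lemma~\ref{lem:apriori}, there is no fixed point on the relative boundary of $\cO$. The degree is therefore independent of $\lambda$, see~\cite{Llo}, and there is a fixed point for $\lambda=1$.

Interpolate the corresponding $Z_i(t)$ linearly in the label. These functions and their time derivatives are uniformly Lipschitz on $[0,2]\times[0,1]$. As $N\to\infty$, they converge along a subsequence to functions $Z$ and $\dot Z$ which satisfy (i). By (i), two distinct labels have the same position at one time at most. We may thus pass to the limit in the integrated form of~\eqref{eq:Nbody} by dominated convergence, and $Z$ is a Lagrangian solution.

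By~\eqref{eq:apriori} and the Arzel\`a--Ascoli theorem, $Z(t,\cdot)$ is of class $C^1$ and $\|\partial_aZ(t,\cdot)-tU'\|_\sharp\lesssim\delta$ for all $t\in[0,2]$. On $[1,2]$, the function $Z(t,\cdot)$ is increasing, so each acceleration is constant in time. It follows that
\[
\partial_a\dot Z(2,\cdot)=\partial_aZ(2,\cdot)-\partial_aZ(1,\cdot)-\sigma,
\]
which proves (ii).\qed

\part{Construction of the singular solution}\label{part:2}

In this part, time runs backward until the end of Section~\ref{s:ren}. There are two parameters: $L$ is large, and $r>0$ is small in terms of $L$. The exponent $\alpha$ is defined by
\begin{equation}\label{eq:alpha}
r^\alpha=\tfrac12.
\end{equation}
It tends to $0$ with $r$.

\section{The action of a lens}\label{s:lens}

\subsection{Profiles and lenses}

\begin{defi}[Profiles]
The set $\cS$ of profiles consists of the pairs $(p,\sigma)\in C^1([0,1])\times C([0,1])$ such that
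\begin{gather*}
p(0)=0,\qquad\|p'-1\|\leq\tfrac12,\\
\sigma\geq0,\qquad\sigma(0)=0,\qquad\sigma=0\text{ on }[\tfrac34,1],\qquad\|\sigma\|\leq1,\qquad\int_0^1\sigma(a)\frac{\dd a}a\leq4L.
\end{gather*}
\end{defi}

A profile represents the expanding sheet in which the particle $a$ has position $p(a)$ and velocity $a$, the mass being $\sigma(a)\dd a$. The set $\cS$ is nonempty, convex and compact in $C^1\times C$.

We fix $w>0$ and a function $\psi\in C^\infty_c((4w,1/2))$, depending only on $L$, such that
\begin{equation}\label{eq:psi}
0\leq\psi\leq\frac1L,\qquad|b\,\psi'(b)|\leq\frac1L,\qquad2\int\psi(b)\frac{\dd b}b=L.
\end{equation}
One may take $\psi(b)=\chi(\log b)/L$, where $0\leq\chi\leq1$, $|\chi'|\leq1$ and $\int\chi=L^2/2$. We write
\[
S(a)=\int_0^a\sigma,\qquad M_1=S(1)\leq1,\qquad\Psi(b)=\int_0^b\psi\leq\frac bL,\qquad M_2=\Psi(1).
\]

We consider two families of particles. The \emph{cloud} has labels $a\in[0,1]$, mass $r\sigma(a)\dd a$ and positions $X(t,a)$. The \emph{lens} has labels $b\in[w,2]$, mass $\psi(b)\dd b$ and positions $Y(t,b)$. The data are
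\begin{equation}\label{eq:init}
X(0,a)=-rp(a),\quad\dot X(0,a)=-ra,\qquad Y(0,b)=-3r,\quad\dot Y(0,b)=b.
\end{equation}
The state at time $2$, seen from the particle $a=0$, is described by
\begin{align*}
x_1(a)&=\tfrac12\big(X(2,a)-X(2,0)\big),&v_1(a)&=\dot X(2,a)-\dot X(2,0),\\
x_2(b)&=\tfrac12\big(Y(2,b)-X(2,0)\big),&v_2(b)&=\dot Y(2,b)-\dot X(2,0).
\end{align*}

\subsection{Evolution of the cloud and the lens}

\begin{prop}[One stage]\label{prop:stage}
Let $L$ be large enough, let $r$ be small enough in terms of $L$, and let $t_0=4r/w$. For every $(p,\sigma)\in\cS$, there is a Lagrangian solution on $[0,2]$ with data~\eqref{eq:init}, which has the following properties.
\begin{enumerate}
\item Positions and velocities are Lipschitz in time and label, uniformly over $\cS$. At all times, $\dot Y(t,b)-\dot X(t,a)\geq w/2$ and the slopes of $\dot Y(t,\cdot)$ are at least $1/2$. The slopes of $X(t,\cdot)$ are at most $-r/4$ for $t\leq t_0$, and those of $\dot X(t,\cdot)$ are at least $rL/8$ for $t\geq t_0$.
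\item We have $v_1'=rLz$ and $x_1'=rL(z+\zeta)$, where $1/8\leq z\leq2$, $\|z\|_\sharp\lesssim1$ and $\|\zeta\|_\sharp\lesssim1/L$.
\item In $C^{1,1/2}([w,2])$, we have $v_2(b)=b-4\Psi(b)+O_L(r)$ and $x_2(b)=b-2\Psi(b)+O_L(r)$.
\end{enumerate}
\end{prop}

By (i), the map from labels to phase space is bi-Lipschitz, uniformly in time. So the solution is regular, and it is unique by Theorem~\ref{theo:uniq}.

\begin{proof}
\emph{Step 1: the crossing times.}
Suppose that each family keeps its order, and that the particle $b$ overtakes the particle $a$ at time $r\theta(a,b)$. Then
\begin{align}
X(t,a)&=-rp(a)-rat+\big(2rS(a)-rM_1-M_2\big)\frac{t^2}2+\int\big(t-r\theta(a,b)\big)_+^2\psi(b)\dd b,\label{eq:X}\\
Y(t,b)&=-3r+bt+\big(M_2-2\Psi(b)+rM_1\big)\frac{t^2}2-r\int\big(t-r\theta(a,b)\big)_+^2\sigma(a)\dd a.\label{eq:Y}
\end{align}
The condition $X(r\theta,a)=Y(r\theta,b)$ reads
\begin{equation}\label{eq:theta}
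\theta=\theta_0+\frac rb\,\Phi[\theta],\qquad\theta_0(a,b):=\frac{3-p(a)}b,
\end{equation}
where
\begin{align*}
\Phi[\theta](a,b)={}&-a\,\theta(a,b)+\big(\Psi(b)-M_2+rS(a)-rM_1\big)\theta(a,b)^2\\
&+\int\big(\theta(a,b)-\theta(a,b')\big)_+^2\psi(b')\dd b'+r\int\big(\theta(a,b)-\theta(a',b)\big)_+^2\sigma(a')\dd a'.
\end{align*}
Let $\cE$ be the space of $C^1$ functions on $[0,1]\times[w,2]$ whose gradient has modulus of continuity $\omega(a,a')+|b-b'|^{1/2}$ up to a constant, with its natural norm. We have $\theta_0=O_L(1)$ in $\cE$. The function $s\mapsto s_+^2$ is of class $C^{1,1}$, and $|a-a'|\leq\omega(a,a')\leq1$. Therefore, on the closed unit ball of $\cE$ centred at $\theta_0$, the map $\Phi$ is bounded in $\cE$ and Lipschitz for the uniform norm, with constants which depend only on $L$. This ball is complete for the uniform norm. For small $r$, the contraction principle gives a solution of~\eqref{eq:theta} with
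\begin{equation}\label{eq:theta2}
\theta=\theta_0+O_L(r)\ \text{ in }\cE,\qquad\tfrac12\leq\theta\leq\tfrac4w.
\end{equation}

We define $X$ on $[0,t_0]$ by~\eqref{eq:X}, and $Y$ on $[0,2]$ by~\eqref{eq:Y}. On $[0,t_0]$,
\[
\partial_aX=-r\big(p'+O_L(r)\big),\qquad\dot Y(t,b)-\dot X(t,a)=b+O_L(r).
\]
On $[0,2]$, the slopes of $\dot Y(t,\cdot)$ are at least $1-4/L-O_L(r)\geq1/2$. So each family keeps its order, and $a$ and $b$ cross only at time $r\theta(a,b)$. We have thus solved~\eqref{eq:lag} on $[0,t_0]$.

\medskip\noindent\emph{Step 2: the focus.}
By the time $t_0$, the whole lens has passed. For $t\geq t_0$, the right-hand side of~\eqref{eq:X} equals
\begin{equation}\label{eq:after}
M_2\frac{t^2}2+rL\Big(P(a)+tU(a)+\frac{2S(a)-M_1}L\,\frac{t^2}2\Big),
\end{equation}
where
\[
LP=-p+r\int\theta^2\psi\,\dd b,\qquad LU=-a-2\int\theta\psi\,\dd b.
\]
By~\eqref{eq:psi} and~\eqref{eq:theta2}, in the norm $\|\cdot\|$,
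\[
P'=-\frac{p'}L+O_L(r),\qquad U'=p'-\frac1L+O_L(r).
\]
So $(P,U,\sigma/L)$ satisfies the assumptions of Proposition~\ref{prop:focus} with $\delta=2/L$, and $P'\leq-1/(4L)$. Let $Z$ be the corresponding solution. For $t\leq t_0$, the slopes of $Z(t,\cdot)$ are at most $-1/(4L)+2t_0<0$. Hence $Z$ coincides on $[0,t_0]$ with the bracket in~\eqref{eq:after}. We set
\[
X(t,a):=M_2\frac{t^2}2+rL\,Z(t,a),\qquad t\in[t_0,2].
\]
Positions and velocities match at time $t_0$. On $[t_0,2]$,
\[
\dot Y(t,b)-\dot X(t,a)=b-2t\Psi(b)+O_L(r)\geq w/2,
\]
so the lens stays to the right of the cloud. It exerts on the cloud the constant force $M_2$, and by~\eqref{eq:scal} we have solved~\eqref{eq:lag} on $[0,2]$.

This proves (i). Assertion (ii) follows from Proposition~\ref{prop:focus}, with $z=\partial_a\dot Z(2,\cdot)$ and $z+\zeta=\partial_aZ(2,\cdot)/2$. Assertion (iii) follows from~\eqref{eq:Y} and~\eqref{eq:theta2}.
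\end{proof}

\section{Renormalisation and proof of Theorem~\ref{theo:main}}\label{s:ren}

\subsection{The renormalisation operator}
We now describe the state at time $2$ by a new profile. For small $r$, Proposition~\ref{prop:stage} shows that $v_1$ and $v_2$ are increasing, and that
\[
v_1(1)<w,\qquad v_2(w)<2w,\qquad v_2(4w)>3w,\qquad v_2(\tfrac12)<\tfrac34,\qquad v_2(2)>1.
\]
Fix smooth cutoff functions $\chi_1$ and $\chi_2$. The first one is equal to $1$ on $[0,3/4]$ and to $0$ near $1$. The second one is equal to $0$ on $[0,2w]$ and to $1$ on $[3w,1]$. We define $\cR(p,\sigma)=(\tilde p,\tilde\sigma)$ on $[0,1]$ by
\begin{align*}
\tilde p&:=\mathrm{id}+\big(\chi_1\,(x_1-v_1)\big)\circ v_1^{-1}+\chi_2\cdot\big((x_2-v_2)\circ v_2^{-1}\big),\\
\tilde\sigma&:=\frac{2r\sigma}{v_1'}\circ v_1^{-1}+\frac{2\psi}{v_2'}\circ v_2^{-1},
\end{align*}
where each term is extended by zero. The cutoffs only act where there is no mass. Hence $\tilde p\circ v_1=x_1$ on $\{\sigma>0\}$ and $\tilde p\circ v_2=x_2$ on $\{\psi>0\}$, while $\tilde\sigma(v)\dd v$ is twice the image of the mass by the maps $v_1$ and $v_2$.

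\begin{prop}[Existence of a fixed point]\label{prop:fixed}
If $L$ is large enough and $r$ is small enough in terms of $L$, then $\cR$ has a fixed point $(p,\sigma)\in\cS$. It satisfies $\|p'-1\|+\|\sigma\|\lesssim1/L$ and $M_1>0$.
\end{prop}

\begin{proof}
\emph{Step 1: the contribution of the cloud.}
As functions of the label $a$, the contributions of the cloud to $\tilde p'-1$ and to $\tilde\sigma$ are
\[
\frac1{z(a)}\Big(\chi_1(a)\zeta(a)+\chi_1'(a)\int_0^a\zeta\Big)\qquad\text{and}\qquad\frac{2\sigma(a)}{Lz(a)}.
\]
Both vanish near $a=1$ and are $O(1/L)$ in the norm $\|\cdot\|_\sharp$. We claim that
\begin{equation}\label{eq:restore}
\omega^\sharp(a,b)\lesssim\omega\big(v_1(a),v_1(b)\big).
\end{equation}
Let $\bar a=a\vee b$ and $\bar v=v_1(\bar a)$. For $L\geq8$, we have $r\bar a\leq\bar v\leq2Lr\bar a$. For small $r$, we have $(2L)^\alpha\leq3/2$. By~\eqref{eq:alpha}, it follows that
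\[
\tfrac12\bar a^\alpha\leq\bar v^\alpha\leq\tfrac34\bar a^\alpha.
\]
Besides, $|v_1(a)-v_1(b)|/\bar v\geq|a-b|/(16\bar a)$. Therefore
\[
\omega\big(v_1(a),v_1(b)\big)\geq\frac{\bar a^\alpha}2\Big(\frac{|a-b|}{16\bar a}\Big)^{\frac14+\frac3{16}\bar a^\alpha},
\]
which is~\eqref{eq:restore}. As functions of $v\in[0,v_1(1)]$, the two contributions thus have modulus $O(\omega/L)$. By Lemma~\ref{lem:mod}, their extensions by zero are $O(1/L)$ in the norm $\|\cdot\|$.

\medskip\noindent\emph{Step 2: the contribution of the lens.}
By Proposition~\ref{prop:stage}(iii), the function $(x_2-v_2)\circ v_2^{-1}$ is $O_L(r)$ in $C^{1,1/2}([2w,3w])$. Moreover, the contributions of the lens to $\tilde p'-1$ and to $\tilde\sigma$ are both equal to $q+O_L(r)$ in $C^{1/2}([0,1])$, where
\[
q:=\frac{2\psi}{1-4\psi}\circ(\mathrm{id}-4\Psi)^{-1}.
\]
The remainders are $O_L(r)$ in the norm $\|\cdot\|$. The function $q$ vanishes on $[0,3w]$, and $|q|+|vq'|\lesssim1/L$ by~\eqref{eq:psi}. With $\bar v=v\vee v'$, this gives
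\[
|q(v)-q(v')|\lesssim\frac{|v-v'|}{L\bar v}.
\]
The left-hand side vanishes unless $\bar v\geq3w\geq r$, in which case $\bar v^\alpha\geq1/2$. Hence $\|q\|\lesssim1/L$.

Together with Step~1, this proves that $\|\tilde p'-1\|+\|\tilde\sigma\|\lesssim1/L$ for small $r$. Since $v_1(a)\geq rLa/8$ and $v_2(b)\geq b/2$, we also have
\[
\int_0^1\tilde\sigma(v)\frac{\dd v}v=2r\int\frac\sigma{v_1}+2\int\frac\psi{v_2}\leq64+2L\leq4L.
\]
The other conditions in the definition of $\cS$ are clear. So $\cR$ maps $\cS$ into itself.

\medskip\noindent\emph{Step 3: continuity.}
Let $(p_n,\sigma_n)\to(p,\sigma)$ in $\cS$. Along a subsequence, the corresponding positions and velocities converge uniformly, and the limit satisfies the bounds of Proposition~\ref{prop:stage}(i). These bounds imply that two distinct labels have the same position at finitely many times only. By dominated convergence, the limit solves~\eqref{eq:lag} with the data associated with $(p,\sigma)$. By Theorem~\ref{theo:uniq}, it is the solution given by Proposition~\ref{prop:stage}. The functions $x_1,v_1,x_2,v_2$ therefore converge uniformly. They are bounded in $C^{1,\alpha}$, so they converge in $C^1$. Hence $\cR$ is continuous.

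The Schauder theorem now provides a fixed point, and $M_1\geq2M_2>0$.
\end{proof}

\subsection{The self-similar solution}
Let $(p,\sigma)$ be given by Proposition~\ref{prop:fixed}, and let $I=\{\sigma>0\}$, endowed with the measure $\sigma(a)\dd a$. The set $I$ is the disjoint union of $v_1(I)$ and $v_2(\{\psi>0\})$.

Let $s\in[0,2]$, and let $W$ be a Lagrangian solution on $[-s,0]$ with labels $I$, such that
\begin{equation}\label{eq:end}
W(0,a)=p(a),\qquad\dot W(0,a)=a.
\end{equation}
We extend the solution of Proposition~\ref{prop:stage} to $t\in[-s,0]$ by
\begin{equation}\label{eq:past}
\begin{aligned}
X(t,a)&:=-rW(t,a)-M_2\frac{t^2}2,&&a\in I,\\
Y(t,b)&:=-3r+bt+\big(2\Psi(b)-M_2+rM_1\big)\frac{t^2}2.
\end{aligned}
\end{equation}
These formulas match~\eqref{eq:init} at time $0$. Since $|\dot W|\leq3$, we have on $[-s,0]$
\begin{equation}\label{eq:past2}
\partial_b\dot Y=1+2t\psi\geq\tfrac12,\qquad\dot Y(t,b)-\dot X(t,a)\geq b\Big(1-\frac4L\Big)-5r\geq\frac w2.
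\end{equation}
Thus, for $t<0$, the function $Y(t,\cdot)$ is decreasing and the lens lies to the left of the cloud. It follows that~\eqref{eq:past} solves~\eqref{eq:lag}. For $t\in[-1-s/2,0]$, we now define
\begin{align*}
W^+(t,v_1(a))&:=\tfrac12\big(X(2t+2,a)-X(2,0)\big)-t\dot X(2,0),\\
W^+(t,v_2(b))&:=\tfrac12\big(Y(2t+2,b)-X(2,0)\big)-t\dot X(2,0).
\end{align*}
By~\eqref{eq:scal} and the fixed point property, $W^+$ is again a Lagrangian solution with labels $I$, and it satisfies~\eqref{eq:end}. If $(W,\dot W)$ is bi-Lipschitz in the label, uniformly in time, then so is $(W^+,\dot W^+)$, by~\eqref{eq:past2} and Proposition~\ref{prop:stage}(i).

Starting from $s=0$ and iterating, we obtain solutions on $[-s_k,0]$, where $s_k=2-2^{1-k}$. The operation $W\mapsto W^+$ commutes with restriction in time, so each of these solutions extends the previous one. They define a solution $W$ on $(-2,0]$, which extends to $[-2,0]$ because accelerations are bounded. It satisfies $W^+=W$. In particular, for $a,a'\in I$ and $t\in[-2,0]$,
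\begin{equation}\label{eq:ss}
W\big(\tfrac t2-1,v_1(a)\big)-W\big(\tfrac t2-1,v_1(a')\big)=-\frac r2\big(W(t,a)-W(t,a')\big).
\end{equation}

\subsection{Proof of Theorem~\ref{theo:main}}
We reverse time and consider the Lagrangian solution $W(-t,\cdot)$, $t\in[0,2]$. Its initial datum is~\eqref{eq:cold}, with
\[
\rho_0=\frac\sigma{p'}\circ p^{-1},\qquad u_0=-p^{-1}\qquad\text{on }[0,p(1)].
\]
Outside this interval, we extend $\rho_0$ by zero and $u_0'$ by constants. Since $\omega(a,b)\leq|a-b|^\alpha$, Proposition~\ref{prop:fixed} gives $\|\rho_0\|_{C^\alpha}+\|u_0'+1\|_{C^\alpha}\lesssim1/L$. This is at most $\epsilon$ for large $L$.

Assertion (i) holds on each interval $[0,s_k]$ by construction. Assertion (ii) follows from Theorem~\ref{theo:uniq} on $[0,T']$ for every $T'<2$, and from weak continuity at time $2$.

Let $I_0=I$ and $I_{k+1}=v_1(I_k)$. These sets are nested, and $I_k$ has mass $(2r)^kM_1$. Iterating~\eqref{eq:ss} gives the self-similarity stated in (iv). It also shows that, at the time $s_j$, the position is an increasing function of the label on $I_j$ if $j$ is even, and a decreasing one if $j$ is odd. Hence two particles of $I_k$ cross in each of the intervals $(s_j,s_{j+1})$, $j<k$. This proves (iv).

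At all times, the image of $I$ in phase space has diameter at most $12$. So, at times $t\in[s_k,2]$, the image of $I_k$ has diameter at most $12r^k$. Therefore $K(f_t)\geq2^kM_1/12$ for $t\in[s_k,2]$, which is the first bound in (iii). At time $2$, the closures of these images are nested and shrink to a point $z_*$. By~\eqref{eq:alpha},
\[
f_2\big(B(z_*,12r^k)\big)\geq(2r)^kM_1=M_1\,(r^k)^{1-\alpha}\qquad\text{for all }k\geq0.
\]
The second bound in (iii) follows, and the proof is complete.\qed

\part*{Appendix and references}
\appendix

\section{Proofs of technical results}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:mod}}
Assertions (i) and (ii) hold because all the exponents involved lie between $\alpha$ and $1/2$.

Let $|a-a'|\leq d$. If $d\geq a/2$, then $a'\leq3d$, and both $\Omega_a(d)$ and $\Omega_{a'}(d)$ are comparable to $d^\alpha$. If $d<a/2$, then $d<a'$, $a'\asymp a$ and $|\beta(a')-\beta(a)|\leq d/a$. Since $x^x\geq1/2$ on $(0,1)$, the two quantities are again comparable. Taking $a'=a\vee b$ and $d=|a-b|$ gives the last part of (iii).\qed

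\subsection{Proof of Lemma~\ref{lem:sums}}
If $d_j>a/2$, then $d_j\geq a_j/3$. Since $m_0=0$, this gives
\begin{equation}\label{eq:outer}
\sum_{d_j>a/2}\frac{m_j}{d_j}\leq15.
\end{equation}
Consider the first sum in~\eqref{eq:S1}. The terms with $d_j>a/2$ are controlled by~\eqref{eq:outer} and the monotonicity of $\Omega_a$. For the other terms, let $h'=\min\{h,a/2\}$. Then $\Omega_a(d_j)\leq\Omega_a(h)(d_j/h')^{1/4}$, and
\[
\sum_{0<d_j\leq h'}\frac{d_j^{-3/4}}N\lesssim(h')^{1/4}.
\]
For the second sum, we use $\Omega_a(d_j)\leq\Omega_a(h)(d_j/h)^{1/2}$ and $\sum_{d_j\geq h}d_j^{-3/2}/N\lesssim h^{-1/2}$.

The first bound in~\eqref{eq:S2} follows from~\eqref{eq:outer} and from the fact that $m_j\lesssim\delta a^\alpha/N$ when $d_j\leq a/2$. The second bound is trivial if $h\geq a$. If $h<a$, then $\Omega_a(h)\ell_a(h)\leq(h/a)^{1/4}(1+\log(a/h))\lesssim1$.\qed

\section{Index of notations}\label{app:not}

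\begin{center}
\begin{tabular}{lll}
\hline
Symbol&Meaning&Section\\
\hline
$K(\mu)$&Largest ratio of mass to radius&\ref{s:main}\\
$\Omega_a$, $\omega$, $\omega^\sharp$&Moduli of continuity&\ref{s:focus}\\
$\|\cdot\|$, $\|\cdot\|_\sharp$&Associated norms&\ref{s:focus}\\
$\tau_{ij}$, $\ell_a(h)$&Crossing times and logarithmic loss&\ref{s:focus}\\
$L$, $r$, $\alpha$&Strength of the lens, scale ratio, H\"older exponent&\ref{s:lens}\\
$\cS$, $(p,\sigma)$&Profiles&\ref{s:lens}\\
$\psi$, $w$&Density and smallest velocity of the lens&\ref{s:lens}\\
$x_1,v_1,x_2,v_2$&Final state of the cloud and of the lens&\ref{s:lens}\\
$\cR$, $W$&Renormalisation operator, self-similar solution&\ref{s:ren}\\
\hline
\end{tabular}
\end{center}

\end{document}
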